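\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\lcm}{lcm}

\title[Commuting classes over finite fields]
{On the reduction of commuting classes of matrices to nilpotent classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Britnell and Wildon proved that the commuting of two similarity classes of
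matrices over a finite field depends only on their class types, and is decided
by the commuting of nilpotent classes over extension fields. We express their
three reduction steps as a single criterion, and prove it from two short lemmas.
The one structure theorem for matrices that we assume is the rational canonical
form. We also give brief proofs of their theorems on determinants in
centralizers and on nilpotent classes with two Jordan blocks.
\end{abstract}

\maketitle

\section{General introduction}

Two similarity classes in $\Mat_n(K)$, where $K$ is a field, are said to
\emph{commute} if some member of the first commutes with some member of the
second. The main result of Britnell and Wildon's paper~\cite{BW} is that, when
$K=\F_q$, one can tell which classes commute once one can do so for nilpotent
classes. Our purpose is to give a simpler proof of this result.

The reduction is phrased in terms of the class types of Steinberg
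\cite{Steinberg} and Green~\cite{Green}. In \cite{BW} it is made in three
stages: from classes to types (Theorem~2.8), from types to primary types
(Proposition~2.9), and from primary types to nilpotent classes (Theorem~2.10).
The first stage uses the Jordan--Chevalley decomposition and the Chinese
Remainder Theorem to show that classes of the same type are polynomial in one
another; this fact is extended to arbitrary fields in \cite[Theorem 4.3]{BW2}.
The second stage uses the first. The third uses both, together with an
extension of scalars and an analysis of the Galois orbits on joint generalized
eigenspaces.

We shall instead treat the two matrices together, on one indecomposable summand
at a time. On such a summand the required extension field is already present:
it is generated by suitable powers of the two matrices. Over that field each
matrix is a scalar plus a nilpotent, and one computation of kernels gives both
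directions of the reduction. There is no need to pass between classes by
polynomials, to extend scalars, or to follow Galois orbits. All three stages
are then read off from the resulting criterion, Theorem~\ref{thm:main}.

The ingredients are not new. Lemma~\ref{lemma:field} combines Fitting's
argument with the familiar fact that the semisimple part of a matrix over
$\F_q$ is one of its Frobenius powers; a related iteration appears in
\cite[Lemma 4.2]{BW2}. The method of Lemma~\ref{lemma:scalars} is that of
\cite[Proposition 2.2]{BW} and \cite[Proposition 4.1]{BW2}, and the
construction of commuting matrices by restriction of scalars is taken from the
end of the proof of \cite[Theorem 2.10]{BW}. Splitting a commuting pair into
local pieces is also a standard device in enumeration; see \cite{FeitFine} and
\cite{Huang}. Our contribution is the direct route from these ideas to the
whole reduction.

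The reduction is proved in \S 2. The two remaining sections are independent of
it, and shorten the proofs of other theorems from \cite{BW}: in \S 3 we find
the determinants in a centralizer, and in \S 4 we find the commuting pairs of
nilpotent classes with two blocks. For the general nilpotent problem, which we
do not address, the reader may consult the survey~\cite{Kosir}. Results of
\cite{BW} are numbered as in the preprint, and none of them is assumed.

\subsection{Background definitions}
Our notation largely follows \cite{BW}.

\subsubsection*{Partitions}
The parts of a partition $\lambda$ are $\lambda(1)\ge\lambda(2)\ge\cdots$, and
the empty partition is allowed. The sum $\lambda+\mu$ is formed by pooling the
parts of $\lambda$ and $\mu$, and $t\lambda$ is the sum of $t$ copies of
$\lambda$; thus $2(3,1)=(3,3,1,1)$. For $j\ge0$ we set
\[ \nu_j(\lambda)=\sum_k\min(\lambda(k),j). \]
Each $\nu_j$ is additive. Since $\nu_j(\lambda)-\nu_{j-1}(\lambda)$ counts the
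parts of size at least $j$, the numbers $\nu_j(\lambda)$ determine $\lambda$.

\subsubsection*{Similarity classes}
By the theory of rational canonical form, a linear transformation $M$ over $K$
is similar to multiplication by $x$ on
\[ \bigoplus_i\bigoplus_k K[x]/\bigl(f_i^{\lambda_i(k)}\bigr), \]
for unique distinct monic irreducible polynomials $f_1,\dots,f_s$ and non-empty
partitions $\lambda_1,\dots,\lambda_s$. We call
$f_1^{\lambda_1}\cdots f_s^{\lambda_s}$ the \emph{cycle type} of $M$. In a
direct sum of transformations, the partitions attached to each polynomial are
added. Inspecting the summands above, we see that
\begin{equation}\label{eq:kernel}
\dim\ker f_i(M)^j=\nu_j(\lambda_i)\deg f_i .
\end{equation}

\subsubsection*{Nilpotent classes}
The nilpotent class whose Jordan block sizes are the parts of $\lambda$ is
denoted by $N(\lambda)$. If $N(\alpha)$ commutes with $N(\beta)$, and
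$N(\alpha')$ with $N(\beta')$, then direct sums show that $N(\alpha+\alpha')$
commutes with $N(\beta+\beta')$ over the same field. The zero-dimensional class
$N(\varnothing)$ commutes with itself.

\subsubsection*{Class types}
Replacing each $f_i$ in a cycle type by its degree $c_i$ gives the
\emph{class type} $c_1^{\lambda_1}\cdots c_s^{\lambda_s}$. This is an unordered
string, whose terms are its \emph{components}; it is \emph{primary} if $s=1$.
A type is \emph{representable} over $K$ if some matrix over $K$ has that type,
and two types \emph{commute} over $K$ if they are the types of two commuting
matrices over $K$. Every primary type is representable over $\F_q$, since there
are irreducible polynomials of all degrees.

\section{Commuting classes and their types}

The object of this section is the following criterion. We give the two lemmas
in \S 2.1 and the proof in \S 2.2. The three stages of the reduction in
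\cite{BW} are deduced in \S 2.3, which ends with an example.

\begin{theorem}\label{thm:main}
Let $C$ and $D$ be similarity classes in $\Mat_n(\F_q)$, with cycle types
$f_1^{\lambda_1}\cdots f_s^{\lambda_s}$ and $g_1^{\mu_1}\cdots g_t^{\mu_t}$.
Put $c_i=\deg f_i$, $d_j=\deg g_j$ and $\ell_{ij}=\lcm(c_i,d_j)$. Then $C$ and
$D$ commute if and only if there are partitions $\alpha_{ij}$ and $\beta_{ij}$,
possibly empty, such that for all $i$ and $j$ the classes $N(\alpha_{ij})$ and
$N(\beta_{ij})$ commute over $\F_{q^{\ell_{ij}}}$, and
\begin{equation}\label{eq:main}
\lambda_i=\sum_{j=1}^t\frac{\ell_{ij}}{c_i}\,\alpha_{ij},\qquad
\mu_j=\sum_{i=1}^s\frac{\ell_{ij}}{d_j}\,\beta_{ij}.
\end{equation}
\end{theorem}

\subsection{Scalar and nilpotent parts}

The first lemma describes the effect of restricting scalars.

\begin{lemma}\label{lemma:scalars}
Let $a\in\F_{q^\ell}$ have minimum polynomial $f$, of degree $c$, over $\F_q$,
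and let $A\in N(\alpha)$ be a nilpotent transformation over $\F_{q^\ell}$.
Regarded as a transformation over $\F_q$, the map $a+A$ has cycle type
$f^{(\ell/c)\alpha}$.
\end{lemma}

\begin{proof}
Since $a$ is a simple root of $f$, we have $f(a+x)=xu(x)$, where
$u\in\F_{q^\ell}[x]$ and $u(0)\ne0$. So $f(a+A)=Au(A)$ is nilpotent, and
$u(A)$ is invertible and commutes with $A$. Hence $f(a+A)^j$ has the same
kernel as $A^j$. The dimension of this kernel over $\F_q$ is
$\ell\,\nu_j(\alpha)=c\,\nu_j\bigl((\ell/c)\alpha\bigr)$, and the lemma follows
from~\eqref{eq:kernel}.
\end{proof}

The second lemma supplies one field of scalars for both matrices. We call a
non-zero space \emph{indecomposable} under $X$ and $Y$ if it is not the direct
sum of two non-zero subspaces invariant under both.

\begin{lemma}\label{lemma:field}
Let $W$ be a finite-dimensional $\F_q$-space which is indecomposable under
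commuting transformations $X$ and $Y$. There exist $a,b\in\F_q[X,Y]$ such that
$\F_q[a,b]$ is a field, and $X-a$ and $Y-b$ are nilpotent.
\end{lemma}

\begin{proof}
The map $r\mapsto r^q$ is an $\F_q$-algebra endomorphism of the finite
commutative algebra $R=\F_q[X,Y]$. Like any map from a finite set to itself, it
has an iterate $\phi:r\mapsto r^Q$, with $Q\ge q$, such that
$\phi\circ\phi=\phi$. Put $a=\phi(X)$ and $b=\phi(Y)$. Then
$(X-a)^Q=\phi(X-a)=0$, and likewise $(Y-b)^Q=0$.

If $r$ is a non-zero element of $\F_q[a,b]=\phi(R)$, then $r^Q=r$, and so
$e=r^{Q-1}$ is a non-zero idempotent. Both summands in $W=\ker e\oplus\im e$
are invariant under $X$ and $Y$. Therefore $e=1$, and $r$ has the inverse
$r^{Q-2}$ in $\F_q[a,b]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $X\in C$ and $Y\in D$ commute, and write $\F_q^n$ as a direct sum
of indecomposable invariant subspaces. Let $W$ be one of the summands. By
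Lemma~\ref{lemma:field} it is a vector space over a field $L=\F_q[a,b]$, and on
$W$ we have
\[ X=a+A,\qquad Y=b+B, \]
where $A$ and $B$ are commuting nilpotent $L$-linear maps. Say that
$A\in N(\alpha)$ and $B\in N(\beta)$ over $L$. By Lemma~\ref{lemma:scalars} the
minimum polynomials of $a$ and $b$ occur in the cycle types of $X$ and $Y$, so
they are $f_i$ and $g_j$ for some pair $(i,j)$. As $a$ and $b$ generate $L$, we
have $L\cong\F_{q^{\ell_{ij}}}$. By the same lemma, the cycle types of $X$ and
$Y$ on $W$ are
\[ f_i^{(\ell_{ij}/c_i)\alpha}\quad\text{and}\quad
   g_j^{(\ell_{ij}/d_j)\beta}. \]
Let $\alpha_{ij}$ and $\beta_{ij}$ be the sums of the partitions $\alpha$ and
$\beta$ over all the summands which give the pair $(i,j)$. Then
$N(\alpha_{ij})$ and $N(\beta_{ij})$ commute over $\F_{q^{\ell_{ij}}}$, and
adding the cycle types gives~\eqref{eq:main}.

Conversely, suppose that the partitions are given. Choose commuting matrices
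$A_{ij}\in N(\alpha_{ij})$ and $B_{ij}\in N(\beta_{ij})$ over
$\F_{q^{\ell_{ij}}}$, and choose roots $a_{ij}$ of $f_i$ and $b_{ij}$ of $g_j$
in that field. The $\F_q$-linear maps
\[ \bigoplus_{i,j}(a_{ij}+A_{ij})\quad\text{and}\quad
   \bigoplus_{i,j}(b_{ij}+B_{ij}) \]
commute. By Lemma~\ref{lemma:scalars} and \eqref{eq:main}, they have the cycle
types of $C$ and $D$. \qed

\subsection{Consequences for types}

The first two corollaries are Theorems 2.8 and 2.10 of \cite{BW}.

\begin{corollary}\label{cor:types}
Two similarity classes over $\F_q$ commute if and only if their class types
commute over $\F_q$.
\end{corollary}

\begin{proof}
The polynomials enter the criterion only through their degrees.
\end{proof}

\begin{corollary}\label{cor:primary}
Let $h=\hcf(c,d)$ and $\ell=\lcm(c,d)$. The primary types $c^\lambda$ and
$d^\mu$ commute over $\F_q$ if and only if $\lambda=\frac dh\alpha$ and
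$\mu=\frac ch\beta$, for partitions $\alpha$ and $\beta$ such that $N(\alpha)$
and $N(\beta)$ commute over $\F_{q^\ell}$.
\end{corollary}

\begin{proof}
Take $s=t=1$, and note that $\ell/c=d/h$ and $\ell/d=c/h$.
\end{proof}

To state Proposition 2.9 of \cite{BW} we need two more terms from that paper.

\begin{definition}
A \emph{separation} of a type is obtained by replacing each component
$c^\lambda$ with a string $c^{\pi_1}\cdots c^{\pi_k}$, where $k\ge1$ and the
$\pi_i$ are non-empty partitions with sum $\lambda$. Two types, representable
or not, \emph{commute componentwise} if there is a bijection between their
components under which matched components commute.
\end{definition}

\begin{corollary}\label{cor:separation}
Two types which are representable over $\F_q$ commute over $\F_q$ if and only
if they have separations which commute componentwise over $\F_q$.
\end{corollary}

\begin{proof}
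We use the notation of Theorem~\ref{thm:main}. If the types commute, then the
terms $c_i^{(\ell_{ij}/c_i)\alpha_{ij}}$ and $d_j^{(\ell_{ij}/d_j)\beta_{ij}}$
with non-empty exponents form two separations, which commute componentwise by
Corollary~\ref{cor:primary}. Conversely, suppose that such separations are
given. By Corollary~\ref{cor:primary}, a matched pair arising from
$c_i^{\lambda_i}$ and $d_j^{\mu_j}$ has the form
$c_i^{(\ell_{ij}/c_i)\alpha}$, $d_j^{(\ell_{ij}/d_j)\beta}$, where $N(\alpha)$
and $N(\beta)$ commute over $\F_{q^{\ell_{ij}}}$. Summing over the pairs which
arise from the same $(i,j)$ gives the partitions required by
Theorem~\ref{thm:main}.
\end{proof}

Although we have not needed it, the relation between types and polynomials also
comes quickly from Lemma~\ref{lemma:scalars}. The next result is a form of
\cite[Theorem 2.6]{BW}. Since generators of the same algebra have the same
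centralizer, it implies \cite[Theorem 2.7]{BW}, and gives a second proof of
Corollary~\ref{cor:types}.

\begin{proposition}
Similarity classes $C$ and $D$ over $\F_q$ have the same type if and only if
$\F_q[X]=\F_q[Y]$ for some $X\in C$ and $Y\in D$.
\end{proposition}

\begin{proof}
Take $A_i\in N(\lambda_i)$ over $L_i=\F_{q^{c_i}}$, and a root $a_i\in L_i$ of
$f_i$. By Lemma~\ref{lemma:scalars}, the map $X=\bigoplus_i(a_i+A_i)$
represents $C$. It lies in the algebra $R=\bigoplus_iL_i[A_i]$, whose dimension
$\sum_ic_i\lambda_i(1)$ is the degree of the minimum polynomial of $X$. So
$\F_q[X]=R$, and the same $R$ serves for every class of this type.

Conversely, the algebra $\F_q[X]$ determines the type of $X$. Its maximal
ideals are generated by the $f_i(X)$ and have codimensions $c_i$, and by
\eqref{eq:kernel} the subspaces annihilated by their powers determine the
$\lambda_i$.
\end{proof}

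\begin{example}
Consider the types $1^{(3,3,2,2,2)}$ and $2^{(2,1)}3^{(1,1)}$. Here
$\ell_{11}=2$ and $\ell_{12}=3$, and the only solution of \eqref{eq:main} is
\[ \alpha_{11}=(3),\quad \beta_{11}=(2,1),\quad
   \alpha_{12}=(2),\quad \beta_{12}=(1,1). \]
In both pairs, the second partition belongs to the square of the Jordan block
given by the first. So the types commute over every finite field. On the other
hand $1^{(3,3,3,2,1)}$ never commutes with $2^{(2,1)}3^{(1,1)}$, since no part
of $2\alpha_{11}+3\alpha_{12}$ can have multiplicity~$1$.

Note that it is multiplicities which are divided, and not part sizes. The
worked examples in \S 2.3 of the preprint \cite{BW} divide part sizes, and in
this they depart from Theorem 2.10 of that paper.
\end{example}

\section{Determinants in centralizers}

In this section we prove Theorem 3.1 of \cite{BW}. The original argument finds
the composition factors of the underlying space as a module for a centralizer
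algebra; it is enough to look at successive kernels. The result is also known
as a rule for the splitting of conjugacy classes in $\SL_n(\F_q)$, for which
see \cite[\S 2.4]{DeFranceschi}.

\begin{theorem}
Let $M\in\Mat_n(\F_q)$, and let $k$ be the highest common factor of all the
parts appearing in its cycle type. An element of $\F_q$ is the determinant of a
matrix commuting with $M$ if and only if it is a $k$-th power.
\end{theorem}

\begin{proof}
Let $Y$ commute with $M$. It preserves the primary summands for $M$, so in
showing that $\det Y$ is a $k$-th power we may suppose that $M$ has cycle type
$f^\lambda$, with every part of $\lambda$ divisible by $k$. For $j\ge1$ let
$U_j=\ker f(M)^j/\ker f(M)^{j-1}$. The map $f(M)$ induces an injection
$U_{j+1}\to U_j$ which commutes with $Y$. By \eqref{eq:kernel} this is an
isomorphism unless $j$ is a part of $\lambda$, and in particular whenever
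$k\nmid j$. Hence
\[ \det Y=\prod_{j\ge1}\det(Y|U_j)
        =\Bigl(\prod_{j\ge1}\det(Y|U_{jk})\Bigr)^k. \]

For the converse, note that $0$ occurs as a determinant, and that the non-zero
determinants which occur form a group. Let $Y$ act on one summand
$\F_q[x]/(f^h)$ as multiplication by a polynomial $u$, and on the other
summands as the identity. Filtering by powers of $f$ shows that $\det Y$ is the
$h$-th power of the norm of $u$ from $\F_q[x]/(f)$ to $\F_q$. The norm is
surjective, so our group contains all non-zero $h$-th powers, for every
part~$h$. Since $k$ is an integer combination of the parts, it contains all
non-zero $k$-th powers.
\end{proof}

\section{Nilpotent classes with two parts}

We end with the classification of commuting nilpotent classes with two blocks,
and deduce that the fields named in Theorem~\ref{thm:main} matter.
Theorem~\ref{thm:twopart} combines Propositions 4.7 and 4.9 of \cite{BW}, where
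the role of $\GL_2(K)$ was discovered; over algebraically closed fields of
characteristic zero it was also proved by Oblak \cite[Theorem 3.1]{Oblak}. In
place of calculations in a centralizer we use the local algebra generated by
the pair, a point of view found in \cite{BasiliIarrobino}.

\begin{theorem}\label{thm:twopart}
Let $\lambda$ and $\mu$ be partitions of the same number, each with exactly two
parts, and suppose that $\lambda(1)>\mu(1)=n$. Then $N(\lambda)$ and $N(\mu)$
commute over a field $K$ if and only if $\lambda=(n+1,n-1)$, $\mu=(n,n)$, and
some element of $\GL_2(K)$ has a non-scalar $n$-th power.
\end{theorem}

\begin{proof}
Let $X\in N(\lambda)$ and $Y\in N(\mu)$ be commuting maps on $V$, so that
$X^n\ne0=Y^n$. The algebra $R=K[X,Y]$ is local, with nilpotent maximal ideal
$\m=XR+YR$. The subspaces $XV$ and $YV$ have codimension $2$, and they are
distinct, since otherwise $X^nV=Y^nV$. Their sum $\m V$ is a proper subspace,
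and so has codimension~$1$. Thus $V$ is a cyclic faithful $R$-module, and we
may identify it with $R$.

The algebra $R/XR$ has dimension $2$ and is generated by the nilpotent image of
$Y$. So $Y\notin XR$ and $Y^2\in XR$; similarly $X\notin YR$ and $X^2\in YR$.
If $Y^2=Xr$ then $r$ is not a unit, since $X\notin YR$. Hence $Y^2\in X\m$, and
similarly $X^2\in Y\m$. It follows that $\m^2=X\m=Y\m$, and so
$\m^{j+1}=Y^j\m$ for all $j$. In particular $\m^{n+1}=0$, which gives
$\lambda(1)=n+1$. If $\mu(2)<n$, then $\ker Y^{n-1}$ is an ideal of
codimension~$1$, and so is $\m$. But then $\m^n=0$, contrary to $X^n\ne0$.
Therefore $\mu=(n,n)$ and $\lambda=(n+1,n-1)$.

The inclusions $Y^2\in X\m$ and $X^2\in Y\m$ give two quadratic forms in $X$
and $Y$ with values in $\m^3$. The first involves $Y^2$ and the second involves
$X^2$, so one of them, or else their sum, involves both. Thus
\[ Y^2-\sigma XY-\tau X^2\in\m^3 \]
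for some $\sigma,\tau\in K$ with $\tau\ne0$. Let $Z\in\GL_2(K)$ be the
companion matrix of $z^2-\sigma z-\tau$. If $Z^n=\kappa I$, then $\kappa\ne0$
and this quadratic divides $z^n-\kappa$. On homogenizing we obtain
$Y^n-\kappa X^n\in\m^{n+1}=0$, contrary to $X^n\ne0=Y^n$. So $Z^n$ is not
scalar.

For the converse, let $Z\in\GL_2(K)$ have a non-scalar $n$-th power, where
$n\ge2$. The algebra $E=K[Z]$ has dimension $2$. Let
$V=V_0\oplus\cdots\oplus V_n$, where
\[ V_0=KI,\qquad V_1=\cdots=V_{n-1}=E,\qquad V_n=E/KZ^n. \]
Let $X$ and $Y$ annihilate $V_n$, and map each other $V_j$ to $V_{j+1}$ by
multiplication by $I$ and $Z$ respectively. These maps commute. Both are
injective on $V_j$ for $j<n-1$, and both send $V_{n-1}$ onto $V_n$, so both
have nullity~$2$. Since $\dim V=2n$ and $Y^n=X^{n+1}=0\ne X^n$, we have
$X\in N(n+1,n-1)$ and $Y\in N(n,n)$.
\end{proof}

If $K$ is infinite then a suitable matrix $\diag(u,1)$ has a non-scalar $n$-th
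power. If $K=\F_q$ has characteristic $p$, then the condition says that $n$ is
not a multiple of the exponent of $\PGL_2(\F_q)$. This exponent is well known
to be $\lcm(p,q-1,q+1)=p(q^2-1)/e$, where $e=\hcf(2,p-1)$.

We now recover \cite[Theorem 4.8]{BW}. The choice of $n$ is the one made there,
but Zsigmondy's theorem is replaced by the cyclotomic estimate from Witt's
proof that finite division rings are commutative.

\begin{corollary}
For each prime $p$ and each $r\ge1$ there exists $n$ such that $N(n,n)$ and
$N(n+1,n-1)$ commute over $\F_{p^a}$ precisely when $a>r$.
\end{corollary}

\begin{proof}
Let $\Lambda=\lcm\{p^{2s}-1\mid 1\le s\le r\}$ and $n=p\Lambda/e$. The classes
fail to commute over $\F_{p^a}$ exactly when $p^{2a}-1$ divides $\Lambda$, and
this is certainly so if $a\le r$. If $a>r$, then $\hcf(p^{2a}-1,\Lambda)$ is
the least common multiple of the numbers $p^{\hcf(2a,2s)}-1$ for $s\le r$. Each
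exponent here is a proper divisor of $2a$, so each of these numbers divides
$(p^{2a}-1)/\Phi_{2a}(p)$, where $\Phi_{2a}$ is the cyclotomic polynomial.
Finally $\Phi_{2a}(p)>1$, since $|p-\zeta|>1$ for every root of unity
$\zeta\ne1$. Hence $p^{2a}-1$ does not divide~$\Lambda$.
\end{proof}

\end{document}
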